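\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb, eucal}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
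\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\df}[1]{{\bf \textsf{#1}}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ct}{ct}

\title[The optimal syzygy bound for symmetric tensors]{Syzygies of bounded rank symmetric tensors \\ are eventually worst for symmetric matrices}
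\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $0$, Sam showed that the minimal $i$th syzygies of the $r$th secant variety of a Veronese embedding of projective space have degree bounded in terms of $i$ and $r$ alone. We determine the best bound when $i$ is large relative to $r$: it is $i + r\lfloor (1+\sqrt{8i+1})/4 \rfloor$, and only the quadratic Veronese embedding attains it. The same bound holds for the high Veronese embeddings of every smooth projective variety.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{secver, secsyz}, Sam proved that secant varieties of Veronese embeddings have syzygies of bounded degree in characteristic $0$. To be precise, let $X$ be a projective scheme, and let $t_i$ be the largest degree of a minimal $i$th syzygy of the coordinate ring of the $r$th secant variety of its $d$th Veronese embedding. Then $t_i$ is bounded independently of $d$, and for projective space it is also bounded independently of the dimension. So there is a smallest number $C(i,r)$ which works for all Veronese embeddings of all projective spaces. The proof, like that of Laudone's analogue for Grassmannians \cite{laudone}, rests on noetherianity and gives no information about the size of the bound. For $r=1$, bounds linear in $i$ appear in \cite{BCR} and \cite[\S 3]{secsyz}. Linear syzygies have been studied in \cite{ENP, CLPS, lacini}, when $r$ or $\dim X$ is small and the embedding is very positive relative to $i$. We know of no earlier estimate for the growth of $C(i,r)$ in $i$ when $r \ge 2$.

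For $d=2$ the secant varieties consist of symmetric matrices of rank $\le r$, and their resolutions \cite{JPW} give a lower bound for $C(i,r)$. Our goal is to show that this lower bound is eventually the exact value:
\[
C(i,r) = i + r \left\lfloor \frac{1+\sqrt{8i+1}}{4} \right\rfloor \qquad \text{for all } i \ge i_0(r)
\]
(see Corollary~\ref{cor:exact}). The right side is $i + r\sqrt{i/2} + O(r)$. We show that the other Veronese embeddings do strictly better: $t_i \le i + (r-1+o(1))\sqrt{i/2}$, uniformly in $d \ge 3$ and in the dimension (see Theorem~\ref{thm:main}). Furthermore, $C(i,r)$ is a valid bound for every smooth $X$, for all $i$ at once, as soon as $d$ is large (see Corollary~\ref{cor:smooth}). The formula can fail for small $i$, and our $i_0(r)$ is not effective (see Remark~\ref{rmk:limits}).

The proof has two ingredients. In \S\ref{sec:FI} we express the Koszul homology of secant rings, for all large $d$ at once, through kernel bundles on Hilbert schemes of points. These bundles are also the basic tool of \cite{ENP, CLPS}, and our induction is modeled on the rank stratification of Sam and Snowden \cite{SS}. In \S\ref{sec:kernel} we bound the cohomology of kernel bundles on Grassmannians, which control syzygies by the method of Kempf, Lascoux, and Weyman \cite{weyman}. The sharp constant comes from a Laplacian. The use of Laplacians in such problems goes back to Kostant \cite{kostant} and Garland \cite{garland}, and they were applied to syzygies of Segre varieties and chessboard complexes in \cite{FH, raicu}. We also use the local cohomology filtration of a Bia{\l}ynicki-Birula decomposition, as in \cite{teleman}.

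\subsection*{Notation}

Our statements are insensitive to field extensions, so we work over $\bC$. Set $[n]=\{1,\dots,n\}$, with symmetric group $\Sigma_n$. Let $B$ be a commutative graded algebra generated by a finite-dimensional space $B_1$. As in \cite{secsyz}, $\Sec_{d,r}(B)$ is the quotient of $\Sym(B_d)$ whose degree $m$ piece is the image of the comultiplication map
\[
\Sym^m(B_d) \to \bigoplus_{m_1+\dots+m_r=m} B_{dm_1} \otimes \cdots \otimes B_{dm_r}.
\]
We abbreviate $\Sec_{d,r}(\Sym V)$ to $\Sec_{d,r}(V)$, so $C(i,r) = \sup_{d,V} t_i(\Sec_{d,r}(V))$.

For a graded $\Sym(W)$-module $N$, the Koszul complex $\Kos_m(W,N)$ has $\lw^{m-q} W \otimes N_q$ in cohomological degree $q$. Its $q$th cohomology is $\Tor_{m-q}(N,\bC)_m$. If $W$ acts through a quotient $W/M$, then
\begin{equation} \label{eqn:filt}
\Kos_m(W,N) \text{ has a filtration with quotients } \lw^a M \otimes \Kos_{m-a}(W/M,N).
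\end{equation}
An object of a derived category is \df{built from} a family of objects if it is obtained from them by finitely many extensions and direct summands. Shifts are not allowed unless they are displayed. If such an object has nonzero $\rH^j$, then so does a member of the family, and the same holds in each isotypic component.

On the Grassmannian $\Gr_r(V)$ of rank $r$ quotients we have $0 \to \cR \to V \to \cQ \to 0$, and $\bP(V) = \Gr_1(V)$. Schur functors are denoted $\bS_\lambda$, and $\ell(\lambda)$ is the number of rows of $\lambda$. Bott's theorem \cite[\S 4.1]{weyman} says that $\bS_\lambda \cQ \otimes \bS_\mu \cR$ has cohomology only if the numbers $(\lambda,\mu)_i - i$ are distinct. In that case, sorting them gives the numbers $\nu_i - i$ for a dominant weight $\nu$, and the cohomology is $\bS_\nu V$, in degree equal to the number of inversions. We call $\nu_1$ the \df{width} of $\bS_\nu V$; note that $\nu_1 \ge \lambda_1$. Every constituent of the tensor product of $\bS_\nu V$ with a polynomial representation has highest weight containing $\nu$. So polynomial tensor factors may be discarded when we look for constituents of bounded width.

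The symbols $O$ and $o$ refer to a sequence of data in which $m \to \infty$ and $r$ is fixed, and we pass to subsequences freely. Throughout, $T = \lceil m^{2/5} \rceil$.

\section{Sheaves on powers of a projective scheme} \label{sec:FI}

Let $X = \Proj B$ and $L = \cO_X(1)$. Let $\bG$ be a linear algebraic group acting on $B$ by graded automorphisms; all sheaves in this section are $\bG$-equivariant. Let $H_s$ be the Hilbert scheme of length $s$ subschemes of $X$, with universal family $\cZ \subset H_s \times X$ and ideal sheaf $\cI_\cZ$. The pushforward $\cE_d$ of $L^d|_\cZ$ is a rank $s$ bundle on $H_s$, and it is a quotient of $B_d$ for $d \ge s$.

\begin{definition}
An \df{FI-sheaf} over a projective scheme $H$ consists of a coherent sheaf $\cM_I$ on $H \times X^I$ for each finite set $I$, and a map from the pullback of $\cM_J$ to $\cM_I$ for each injection $J \to I$, compatibly with composition. If $H$ is not mentioned, it is a point. We say $\cM$ is \df{finitely generated} if it is generated by the $\cM_J$ with $|J|$ bounded. For an ideal $\cJ$ on $H \times X^s$, we let $\cJ \cdot \cM$ be the subobject generated by the images of the maps $\cM_I \boxtimes \cJ \to \cM_{I \amalg [s]}$.
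\end{definition}

\begin{lemma} \label{lem:noeth}
Let $\cN$ be a finitely generated FI-sheaf over $H$, and let $\pi$ be the projection forgetting $H$. Then every subobject of $\cN$ is finitely generated, and so is each $\rR^j \pi_* \cN$.
\end{lemma}

\begin{proof}
Over a noetherian ring $R$, finitely generated modules over the FI-algebra $I \mapsto R[x_1,\dots,x_n]^{\otimes I}$ are noetherian \cite[Theorem 6.15]{NR}. The first claim follows by replacing $H$ and $X$ with the disjoint unions of finite affine covers.

For large $k$, $\cN$ is a quotient of $\cP$, where $\cP_I$ is the sum of the pullbacks of the $\cN_J$ with $J \subseteq I$ and $|J| \le k$. The kernel $\cN'$ is finitely generated, and so is $\rR^j\pi_*\cP$ by flat base change. Now use the exact sequence $\rR^j\pi_* \cP \to \rR^j\pi_*\cN \to \rR^{j+1}\pi_*\cN'$ and descending induction on $j$, starting from $j > \dim H$.
\end{proof}

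Let $\cJ_s \subseteq \cO_{X^s}$ be the ideal generated by the determinants $\det(b_i(x_j))$, where $b_1,\dots,b_s \in B_n$ and $n$ is arbitrary. In particular, $\cJ_0$ is the unit ideal.

\begin{lemma} \label{lem:devissage}
A finitely generated FI-sheaf $\cM$ with $\cJ_{s+1} \cdot \cM = 0$ is built from shifts of complexes $\rR\pi_*\cN$, where $\cN$ is a finitely generated FI-sheaf over some $H_{s'}$ with $s' \le s$, and $\cI_\cZ \cdot \cN = 0$.
\end{lemma}

\begin{proof}
Pull $\cM$ back to $H_s$ and divide by $\cI_\cZ \cdot \cM$ to get $\cN$. Let $\cK$ be a cohomology object of the cone of $\cM \to \rR\pi_*\cN$. It is finitely generated by Lemma~\ref{lem:noeth}. We claim that repeated multiplication by $\cJ_s$ kills $\cK$. Then $\cK$ has a finite filtration with quotients killed by $\cJ_s$, and the lemma follows by induction on $s$.

Let $X' = \Spec A$ be the disjoint union of a finite affine cover of $X$ on which $L$ is trivialized. This gives a ring map $B \to A$ with $B_1A = A$. For a finite-dimensional vector space $U$, set
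\[
M(U) = \bigoplus_m \big(\Gamma(X'^m, \cM_{[m]}) \otimes U^{\otimes m}\big)_{\Sigma_m},
\]
a module over $\Sym(A \otimes U)$, and define $K(U)$ in the same way. Multiplication by $\cJ_s$ corresponds to multiplication by the ideal $J_s$ of $s \times s$ minors of the pairings
\[
B_n \times (A \otimes U) \to \Sym(A \otimes U), \qquad (b, f \otimes u) \mapsto bf \otimes u.
\]
So $M(U)$ is a sheaf on $S = V(J_{s+1})$. Let $\widetilde S$ be the scheme of pairs $(Z,\phi)$, where $Z \in H_s$ and $\phi$ is a linear functional on $A \otimes U$ that kills $\cI_Z A \otimes U$. It is affine over $H_s$ and has a map $\varpi \colon \widetilde S \to S$. The map $\cM \to \rR\pi_*\cN$ corresponds to $M(U) \to \rR\varpi_*\varpi^*M(U)$.

We show that $\varpi$ is an isomorphism over $S \setminus V(J_s)$. Let $\phi$ be a point of $S$ with values in a ring $R$, such that some $s \times s$ minor for $B_{n_0}$ is invertible. Let $C_n$ be the image of $B_n \otimes R \to \Hom(A \otimes U, R)$. Then $C = \bigoplus_n C_n$ is a quotient ring of $B \otimes R$. If $R$ is a field, then $C$ has no $B_+$-torsion because $B_1A = A$. So it has a linear nonzerodivisor, and its Hilbert function is nondecreasing, hence equal to $s$ for $n \ge n_0$. For general $R$ and $n \ge n_0$, the $s$-minors for $B_n$ therefore generate the unit ideal, while the $(s+1)$-minors vanish. So $C_n$ is locally free of rank $s$, and $Z = \Proj C$ is an $R$-point of $H_s$ with $(Z,\phi) \in \widetilde S$. It is the only one: for any other $Z'$, the surjection $\rH^0(L^n|_{Z'}) \to C_n$ is an isomorphism for $n \gg 0$ by comparing ranks.

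Hence every element of $J_s$ acts locally nilpotently on $K(U)$. Choose finitely many sections $\xi \in \Gamma(X'^I,\cK_I)$ generating $\cK$, and finitely many generators $\delta$ of $\Gamma(X'^s,\cJ_s)$. The $\delta$ lie in $A_0^{\otimes s}$ for some finite-dimensional $A_0 \subseteq A$. The $\Sym(A_0 \otimes U)$-module generated by the $\xi \otimes U^{\otimes I}$ is a sum of Schur functors in $U$ with at most $N = \dim A_0 + \max |I|$ rows. When $\dim U = N$, it is killed by a power of the ideal generated by the $\delta \otimes U^{\otimes s}$. By the bound on the rows, the same power kills it for all $U$. This proves the claim.
\end{proof}

\begin{proposition} \label{prop:hilb}
Given $B$, $\bG$, and $r$, there are integers $c$, $d_0$ and finitely many triples $(s,k,\cF)$, with $s \le r$ and $\cF$ coherent on $H_s \times X^k$, with the following property. Let $d \ge d_0$, let $W \to B_d$ be a surjection of finite-dimensional representations of a group mapping to $\bG$, and set $M = \ker(W \otimes \cO_{H_s} \to \cE_d)$. Then $\Kos_m(W,\Sec_{d,r}(B))$ is equivariantly built from the complexes
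\[
\rR\Gamma\big(H_s \times X^k,\ \cF \otimes (L^d)^{\boxtimes k} \otimes \lw^a M\big)[-u] \qquad (a \le m,\ u \le c).
\]
In particular, there is a $\rho$ such that $t_i(\Sec_{d,r}(B)) \le i + \rho$ for all $i$ and all $d \ge d_0$.
\end{proposition}

\begin{proof}
For a complex of FI-sheaves $\cM$, let
\[
\cM(d) = \bigoplus_m \rR\Gamma(X^m, \cM_{[m]} \otimes (L^d)^{\boxtimes m})_{\Sigma_m},
\]
a complex of graded $\Sym(B_d)$-modules. Let $\cS_I$ be the structure sheaf of the scheme-theoretic union of the diagonals in $X^I$ indexed by partitions of $I$ with at most $r$ blocks. The FI-sheaf $\cS$ is generated by $\cS_\varnothing$ and killed by $\cJ_{r+1}$. We first prove the statement with $\cS(d)$ in place of $\Sec_{d,r}(B)$. It is enough to treat $(\rR\pi_*\cN)(d)$ for $\cN$ as in Lemma~\ref{lem:devissage}.

Let $p$ denote the projections to $H_s$. The supports of the $\cN_I$ have fibers over $H_s$ of dimension at most some $n$, independent of $I$. For large $k$, $\cN$ is a quotient of $\cP$, where
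\[
\cP_I = \bigoplus_{J \subseteq I,\ |J| \le k} \cN_J \boxtimes \cO_\cZ^{\boxtimes (I \setminus J)}.
\]
The kernel has the same properties as $\cN$, with the same $n$. By Serre vanishing, for $d \gg 0$ the sheaves $\cP_{[m]} \otimes (L^d)^{\boxtimes m}$ have no higher direct images under $p$, for all $m$ at once. By descending induction from $n$, the same is true for $\cN$. So for $d \gg 0$ we have $(\rR\pi_*\cN)(d) = \rR\Gamma(H_s, \cN\{d\})$, where
\[
\cN\{d\} = \bigoplus_m p_*(\cN_{[m]} \otimes (L^d)^{\boxtimes m})_{\Sigma_m}
\]
is a sheaf of $\Sym(\cE_d)$-modules.

The module $\cP\{d\}$ has the form $\cG \otimes \Sym(\cE_d)$ with $\cG$ in degrees $\le k$, so its Koszul complexes are exact in degrees $>k$. Resolve $\cN$ for $s+1$ steps by such objects $\cP$. Since $\cE_d$ has rank $s$, dimension shifting shows that $\Kos_{k}(\cE_d,\cN\{d\})$ is exact for all $k > k_0$, with $k_0$ independent of $d \gg 0$. For $k \le k_0$, its term in degree $q$ is a direct summand of
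\[
\rR p_*\big((\cN_{[q]} \boxtimes \cO_\cZ^{\boxtimes (k-q)}) \otimes (L^d)^{\boxtimes k}\big).
\]
Now \eqref{eqn:filt} gives the statement for $\cS(d)$.

In particular, there is a $\rho$ such that $\Kos_m(B_d,\cS(d))$ has no cohomology in degrees $> \rho$ for $d \gg 0$. The complex $\cS(d)$ has no cohomology in degrees $> r\dim X$. If $\rH^j$ is its top cohomology module, then a minimal generator of $\rH^j$ of degree $m$ gives a nonzero class in $\rH^{m+j}(\Kos_m)$. So $\rH^j$ is generated in degrees $\le \rho$. For $d \gg 0$, Serre vanishing in these finitely many degrees shows that $j=0$ and that $\Sym(B_d) \to \rH^0$ is surjective. The kernel consists of the symmetric tensors that vanish on all of the chosen diagonals, so $\cS(d) = \Sec_{d,r}(B)$.
\end{proof}

\section{Kernel bundles} \label{sec:kernel}

For a finite direct sum $F$ of Schur functors, define $\cK_F = \ker(F(V) \to F(\cQ))$ on $\Gr_r(V)$. We write $\cK_e$ when $F(V) = V^{\otimes e}$. Our task in this section is to bound the degrees in which $\lw^a \cK_F$ has cohomology. We start with constituents of small width.

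\subsection{A Laplacian}

Fix $e \in \{2,3\}$. Let $V, U, U'$ and $E = \bC^r$ be Hermitian spaces with orthonormal bases indexed by $x,u,u'$ and $\alpha$. Set
\[
\cH = \lw(V^{\otimes e} \otimes U \oplus V \otimes U') \otimes \Sym(V \otimes E) \otimes \Sym((E^*)^{\otimes e} \otimes U \oplus E^* \otimes U').
\]
Call the variables in the second factor $y_{x\alpha}$, and those in the third $c_u^{\alpha_1 \dots \alpha_e}$ and $c_{u'}^\alpha$. Let $p_e,p_1$ be the degrees in the two kinds of exterior generators, and let $q_e,q_1$ be the degrees in the two kinds of $c$. For a basis element $A = (x_1,\dots,x_e,u)$ or $A = (x,u')$, let $\psi_A$ be the contraction operator on the first factor, and set
\[
s_A = \sum c_u^{\alpha_1\dots\alpha_e} y_{x_1\alpha_1} \cdots y_{x_e\alpha_e} \qquad \text{or} \qquad s_A = \tau \sum c^\alpha_{u'} y_{x\alpha}.
\]
Then $D = \sum_A \psi_A s_A$ makes $\cH$ into a complex with cohomological degree $q_e+q_1$. Its cohomology does not depend on $\tau>0$. Let $\lambda$ be a partition with at most $r$ rows. By the Cauchy formula and Bott's theorem, $\Hom_{\GL(E)}(\bS_\lambda E, \cH)$ is the complex of global sections of the Koszul resolution of
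\begin{equation} \label{eqn:bundle}
\lw(\cK_e \otimes U \oplus \cR \otimes U') \otimes \bS_\lambda\cQ,
\end{equation}
and it computes the cohomology of this bundle.

\begin{lemma} \label{lem:laplace}
Let $\cH' \subseteq \cH$ be the subcomplex given by a torus weight of $\GL(U) \times \GL(U')$ and an isotypic type $\bS_\nu V \otimes \bS_\lambda E$. Suppose that $\nu_1 = O(m^{3/5})$ and $\lambda_r \ge -T$, and that $p_e \le m$ and $p_1 \le b$ on $\cH'$, with $b = o(m)$. If $\rH^q(\cH') \ne 0$, then $q \le (r+o(1))\sqrt{m/2}$ when $e=2$, and $q = o(\sqrt m)$ when $e=3$.
\end{lemma}

\begin{proof}
Give $\cH$ the standard inner product, for which multiplication by a variable is adjoint to differentiation. Fix $\eta>0$, to be chosen later, and take $\tau^2 = \eta^{e-1}$. Choose a unit vector $z \in \cH'$ of degree $q$ with $Dz = D^*z = 0$, and write $\langle P \rangle = \langle Pz,z\rangle$. Every summand $\bS_\Lambda V \otimes \bS_\Lambda E$ of $\Sym(V \otimes E)$ involved in $z$ has $\Lambda \subseteq \nu$. So $|\Lambda| \le r\nu_1$, and $q \le |\Lambda| - |\lambda| = O(m^{3/5})$.

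For polynomials $f,g$, the Leibniz rule gives $g f^* = \sum_\gamma \frac{(-1)^{|\gamma|}}{\gamma!} (\partial^\gamma f)^* (\partial^\gamma g)$, where $\gamma$ ranges over multi-indices in the $y$ and $c$. We also have
\[
DD^* + D^*D = \sum_A s_As_A^* + \sum_{A,A'} \psi_A^*\psi_{A'}[s_A^*,s_{A'}].
\]
Set $D_\gamma = \sum_A \psi_A\, \partial^\gamma s_A$. Then
\begin{equation} \label{eqn:bochner}
0 = \sum_A \|s_A^*z\|^2 + \sum_{\gamma \ne 0} \frac{(-1)^{|\gamma|-1}}{\gamma!}\|D_\gamma z\|^2 \ge \sum_A \|s_A^*z\|^2 - \sum_{|\gamma| \in \{2,4\}} \frac{1}{\gamma!}\|D_\gamma z\|^2.
\end{equation}

{\it The positive term.} Set $\kappa = T+e$ and $\eta' = \eta+4\kappa$. We claim that
\begin{equation} \label{eqn:positive}
\sum_A \|s_A^*z\|^2 \ge \eta^e \big( \langle (e+1)q_e + 2q_1 \rangle - r\eta' \big).
\end{equation}
The operator $\sum_A s_As_A^*$ commutes with $\GL(E)$ and preserves $q_e$, $q_1$, and $\Lambda$. So in proving this we may fix these three, and replace $z$ by a $\GL(E)$-invariant unit vector in $\cH \otimes (\bS_\lambda E)^*$. Embed the symmetric powers in the $c$ into tensor powers, and embed $(\bS_\lambda E)^*$ into the tensor product of $(\det E)^T$ with a tensor power of $E^*$. Then $z$ lies in a sum of copies of
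\[
\big(\bS_{\Lambda'}E \otimes (E^*)^{\otimes N}\big)^{\GL(E)}, \qquad \Lambda' = \Lambda+(T^r), \quad N = |\Lambda'|.
\]
This is the irreducible representation of $\Sigma_N$ indexed by $\Lambda'$; call its dimension $f^{\Lambda'}$.

Let $\cA_i$ contract the $i$th copy of $E^*$ against $\Sym(V \otimes E)$, using the derivatives $\partial/\partial y_{x\alpha}$, and set $Y_i = \cA_i^*\cA_i$. Then $-Y_i$ is the mixed Casimir operator of $\mathfrak{gl}(E)$ on $\bS_\Lambda E \otimes E^*$. So $Y_i$ acts by $\Lambda_l+r-l$ on the summand of highest weight $\Lambda-\epsilon_l$. The operator $\sum_i (Y_i+T)^{-1}$ commutes with $\Sigma_N$, so it is a scalar. The branching rule, the hook content formula, and Pieri's rule give
\begin{equation} \label{eqn:sum}
\sum_{i=1}^N (Y_i+T)^{-1} = \sum_l \frac{N f^{\Lambda'-\epsilon_l}}{f^{\Lambda'}(\Lambda'_l+r-l)} = \sum_l \frac{\dim \bS_{\Lambda'-\epsilon_l}E}{\dim \bS_{\Lambda'}E} \le r,
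\end{equation}
where $l$ ranges over the rows of $\Lambda'$ with a removable box.

Number the copies of $E^*$ so that the first $k$ belong to a single variable $c$, with $k=e$ or $k=1$. Since the $\cA_i$ are equivariant,
\[
(\cA_k \cdots \cA_1)^*(\cA_k \cdots \cA_1) = Y_1' \cdots Y_k', \qquad Y_i' = Y_i - \sum_{j<i}(j\,i).
\]
The $Y_i'$ are commuting self-adjoint operators. We have $Y_i'+\kappa \ge Y_i+T > 0$, and hence $(Y_i'+\kappa)^{-1} \le (Y_i+T)^{-1}$. The two kinds of $A$ contribute $q_e\langle Y_1' \cdots Y_e'\rangle$ and $\tau^2q_1\langle Y_1'\rangle$ to the left side of \eqref{eqn:positive}.

For real numbers $v_1,\dots,v_k > -\kappa$ with nonnegative product, and $k \le 3$, we have
\[
v_1 \cdots v_k \ge \eta^k\Big(k+1-\sum_i \frac{\eta'}{v_i+\kappa}\Big).
\]
Indeed, the right side is $\le 0$ unless all $v_i+\kappa > \eta'/4$. In that case $v_i \ge \eta(v_i+\kappa)/\eta'$, and the inequality follows from the AM--GM inequality for $k+1$ numbers with product $1$. Apply this to the joint eigenvalues of the $Y_i'$. Sum over the $q_e+q_1$ variables $c$, which $z$ treats symmetrically within each kind, and use \eqref{eqn:sum}. This gives \eqref{eqn:positive}.

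{\it The negative terms.} Define
\[
\Theta = \sum \Big\| \sum_{x_i} \psi_{x_1,\dots,x_e,u}\, y_{x_i\alpha}\, z\Big\|^2,
\]
where the outer sum is over $i,\alpha,u$, and the $x_j$ with $j \ne i$. Commuting the $y$ past their adjoints gives $\Theta = er\langle p_e\rangle + \langle\Omega\rangle$, where $\Omega$ is the mixed Casimir operator of $\mathfrak{gl}(V)$ on $\lw(V^{\otimes e} \otimes U) \otimes \Sym(V \otimes E)$. On $\bS_{\nu'}V \subseteq \bS_\mu V \otimes \bS_\Lambda V$ it acts by $\ct(\nu')-\ct(\mu)-\ct(\Lambda)$, where $\ct$ is the sum of the contents of the boxes. Since $\mu \subseteq \nu' \subseteq \nu$ and $\ell(\Lambda) \le r$, this is at most $|\Lambda|(\nu_1+r)$. So $\Theta = O(m^{6/5})$.

We also use the following bound on multiplication. If $\xi_i$ are distinct variables and $n$ is the degree operator in these variables, then
\begin{equation} \label{eqn:mult}
\Big\|\sum_i \xi_i\phi_i\Big\|^2 \le \sum_i \langle (n+1)\phi_i,\phi_i\rangle.
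\end{equation}
Each $s_A$ is linear in the $c$, so at most one derivative in $\gamma$ is with respect to a $c$. The terms which differentiate a $c_{u'}^\alpha$ contribute $\tau^2r\langle p_1\rangle \le r\eta^{e-1}b$ to the last sum in \eqref{eqn:bochner}.

Suppose that $e=2$. The remaining terms of type $\partial_c\partial_y$ contribute $O(\Theta)$. The terms of type $\partial_y^2$ contribute
\[
\frac12 \sum_{x,x',\alpha,\alpha'} \Big\|\sum_u (\psi_{x,x',u}c_u^{\alpha\alpha'} + \psi_{x',x,u}c_u^{\alpha'\alpha})z\Big\|^2
\le 2 \sum_{x,x',\alpha,\alpha'} \Big\|\sum_u \psi_{x,x',u}c_u^{\alpha\alpha'}z\Big\|^2.
\]
By \eqref{eqn:mult}, this is at most $2m(\langle q_2\rangle+r^2)$. Take $\eta^2=2m$. Then \eqref{eqn:bochner} and \eqref{eqn:positive} give
\[
\eta^2(2q-r\eta') \le r\eta b + O(m^{6/5}),
\]
so $2q \le r\sqrt{2m}+o(\sqrt m)$.

Suppose that $e=3$. By \eqref{eqn:mult}, the terms of type $\partial_y^2$ contribute $O((q+1)\Theta)$, and the remaining terms of type $\partial_c\partial_y$ contribute $O((\nu_1+1)\Theta)$. The terms of type $\partial_c\partial_y^3$ contribute $O(m)$. Hence
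\[
\eta^3(2q-r\eta') \le r\eta^2b+O(m^{9/5}).
\]
Taking $\eta = \epsilon\sqrt m$ gives $2q \le (r\epsilon+o(1))\sqrt m$ for every $\epsilon>0$.
\end{proof}

\subsection{Removing long rows}

The next lemma reduces the width of a constituent, possibly lowering the rank of the Grassmannian. Write $V = \bC^T \oplus V'$ with $T \ge r$ and $\dim V' \ge r$. For $0 \le t \le r$, embed $\Gr_{r-t}(V')$ in $\Gr_r(V)$ by means of the quotient $V \to \bC^t \oplus V' \to \bC^t \oplus \cQ'$. Primes denote the tautological bundles of $\Gr_{r-t}(V')$.

\begin{lemma} \label{lem:rows}
Let $\cG$ be a bounded complex of homogeneous bundles on $\Gr_r(V)$, and suppose that $\bS_\nu V$ occurs in $\rH^j(\cG)$. Then for some $t$, some $n \ge 0$, and some $j' \ge j-rT-r^2$, the representation $\rH^{j'}(\Gr_{r-t}(V'), \cG \otimes \cQ'^{\otimes n})$ has a constituent of width $\le \nu_{T+1}$.
\end{lemma}

\begin{proof}
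Stratify $\Gr_r(V)$ by the rank $t$ of $\bC^T \to \cQ$. The stratum is the vector bundle $\Hom(\cR',\cQ_0)$ over $Z_t = \Gr_t(\bC^T) \times \Gr_{r-t}(V')$, where $\cR_0$ and $\cQ_0$ are the tautological bundles of the first factor. Its normal bundle is $\Hom(\cR_0,\cQ')$. Filter the cohomology with supports in the stratum by order of pole, and then by order of vanishing along $Z_t$. The quotients are the graded pieces of
\[
\rR\Gamma\big(Z_t,\ \cG \otimes \Sym(\cR' \otimes \cQ_0^*) \otimes \Sym(\cR_0^* \otimes \cQ') \otimes \det(\cR_0^* \otimes \cQ')\big)[-(T-t)(r-t)].
\]
These filtrations are finite in each weight space for the scalars of $\GL_T$.

The restriction of $\bS_\nu V$ to $\GL(V')$ has a constituent of width $\nu_{T+1}$, so one of these complexes has such a constituent in degree $j$. Restricting to a fiber over $\Gr_t(\bC^T)$ lowers the degree by at most $t(T-t)$. Finally, $\Sym(\cR' \otimes \bC^t)$ has a right resolution of length $\le r^2$ by the bundles $\Sym(V' \otimes \bC^t) \otimes \lw^i(\cQ' \otimes \bC^t)$, and we discard the polynomial factor $\Sym(V' \otimes \bC^t)$.
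\end{proof}

\begin{proposition} \label{prop:grass}
Fix $r,w \ge 0$ and a finite direct sum $F$ of Schur functors of degrees $\ge 2$. Suppose that $a \le m$, $b = o(m)$, and
\[
\rH^j\big(\Gr_r(V),\ \lw^a\cK_F \otimes \cR^{\otimes b} \otimes \lw^h(\cR \otimes \bC^w) \otimes \cQ^{\otimes n}\big) \ne 0,
\]
where $V,h,n$ are arbitrary. Then $j \le (r+o(1))\sqrt{m/2}$. If $r \ge 1$ and $F$ has no summand of degree $2$, then $j \le (r-1+o(1))\sqrt{m/2}$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Koszul resolutions compute the cohomology by a complex of polynomial functors, so we may enlarge $V$. The terms of this complex are sums of summands of $\lw(V \otimes \bC^w) \otimes V^{\otimes O(m)} \otimes \bS_\Lambda V$ with $\ell(\Lambda) \le r$. So each constituent $\nu$ has $O(m)$ boxes outside of its first $r$ rows and first $w$ columns. In particular,
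\begin{equation} \label{eqn:hook}
\text{row $T+1$ and column $T+1$ of $\nu$ have length $O(m^{3/5})$}.
\end{equation}

Apply Lemma~\ref{lem:rows}, which changes $j$ by $o(\sqrt m)$. The restriction of our bundle to $\Gr_{r-t}(V')$ is a sum of bundles of the same form, tensored with polynomial representations of $\GL(V')$. Here $F$ is replaced by the part of $F(\bC^t \oplus -)$ of degree $\ge 2$, and the linear part of this functor is absorbed into $w$. If $t \ge 1$, both claims follow by induction. If $t=0$, then $F$ is unchanged. So we may assume that the original group has a constituent of width $O(m^{3/5})$.

Let $e=2$ if $F$ has a summand of degree $2$, and $e=3$ otherwise. Call a bundle polynomial if it is a sum of tensor products of copies of $V$ and $\cQ$. For $k \ge 1$ we have exact sequences
\[
0 \to \cK_{k} \otimes V \to \cK_{k+1} \to \cQ^{\otimes k} \otimes \cR \to 0.
\]
The case $k=e-1$ shows that $\cQ^{\otimes(e-1)} \otimes \cR$ is built from $\cK_e$, $V^{\otimes e}[1]$, and $\cQ^{\otimes (e-1)} \otimes V$. So each $\cK_k$ with $k \ge e$ is built from bundles $\cK_e \otimes \cP$ and $\cP$, with $\cP$ polynomial, and their shifts by $[1]$. Now $\lw^a\cK_F$ is a summand of a sum of products of $a$ such $\cK_k$. Hence for some $j' \ge j$, $a' \le a$, and partition $\lambda$, the group
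\[
\rH^{j'}\big(\cK_e^{\otimes a'} \otimes \cR^{\otimes b} \otimes \lw^h(\cR \otimes \bC^w) \otimes \bS_\lambda\cQ\big)
\]
has a constituent $\nu$ of width $O(m^{3/5})$, and $\nu$ again satisfies \eqref{eqn:hook}. This bundle is a sum of weight spaces of \eqref{eqn:bundle}, with $U = \bC^{a'}$ and $U' = \bC^b \oplus \bC^w$.

It remains to remove the long columns. Evaluate the complex of polynomial functors $\Hom_{\GL(E)}(\bS_\lambda E,\cH)$ on the superspace $V \oplus \bC^{0|T}$. Its cohomology in degree $j'$ contains $\bS_{\nu^\circ}V$, where $\nu^\circ$ is $\nu$ with the first $T$ columns deleted. Filter by the number of exterior generators that involve $\bC^{0|T}$. The quotients are polynomial representations of $\GL(V)$ tensored with
\[
\Hom_{\GL(E)}\big(\bS_\lambda E,\ \cH \otimes \lw(\bC^T \otimes E)\big).
\]
So $\rH^{j'}(\cH)$ contains some $\bS_{\nu'}V \otimes \bS_{\lambda'}E$ with $\nu' \subseteq \nu^\circ$ and $\lambda'_r \ge -T$, in a weight space of degree $\le a'$ in $U$ and degree $\le b$ in $\bC^b$. On the corresponding subcomplex we have $p_e \le m$ and $p_1 \le b+w\,\ell(\nu^\circ)$, and the latter is $o(m)$ by \eqref{eqn:hook}. Now Lemma~\ref{lem:laplace} gives both claims.
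\end{proof}

\subsection{Two further lemmas}

These will handle embeddings whose degree grows with $m$.

\begin{lemma} \label{lem:point}
On $\bP(V)$, let $f \ge 1$. Then $\cK_f^{\otimes a}$ is built, non-equivariantly, from the objects $\lw^h\cR \otimes \cQ^{n}[-u]$ with $h,n \ge 0$ and $u \le 2\sqrt{a/f}+1$.
\end{lemma}

\begin{proof}
Assume $a \ge 1$ and set $u_0 = \lceil\sqrt{a/f}\rceil$. The bundle $\cK_f$ is built from $\cO$ and $\cQ^f[-1]$. Applying this to one factor at a time, we see that $\cK_f^{\otimes a}$ is built from the $\cQ^{fu}[-u]$ with $u \le u_0$ and the $\cK_f^{\otimes a'} \otimes \cQ^{fu_0}[-u_0]$ with $a' \le a$. Also, $\cK_f$ is filtered by sums of bundles $\cR \otimes \cQ^n$ with $n \ge 0$. So it is enough to treat $\cG = \bS_\mu\cR \otimes \cQ^n$ with $|\mu| \le a$ and $n \ge fu_0$.

By Beilinson's resolution of the diagonal \cite{beilinson}, $\cG$ is built from the objects $\lw^h\cR[h-u]$ for which $\rH^u(\cG \otimes \cQ^{-h}) \ne 0$. If $u>h$, Bott's theorem gives $\mu_u > n-h+u > n$, so that $u \le a/n$. Hence $u-h \le \sqrt{a/f}$ in all cases.
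\end{proof}

\begin{lemma} \label{lem:weights}
Let $\bG_m$ act on a projective scheme $Y$ with an equivariant very ample line bundle, and let $\cF$ be an equivariant coherent sheaf. There is a constant $c$ with the following property. If the fibers of an equivariant vector bundle $\cE$ at the fixed points have weights $\ge n$, then $\rH^*(Y,\cF \otimes \cE)$ has weights $\ge n-c$.
\end{lemma}

\begin{proof}
We use noetherian induction on $Y$. Let $\sigma$ be a nonzero section of least weight of the very ample bundle $\cA$, and twist $\cA$ by a character to make $\sigma$ invariant. Then the fibers of $\cA$ at fixed points have nonnegative weights, and so does the coordinate ring of the affine open set $Y_\sigma$. By Nakayama's lemma, $\Gamma(Y_\sigma,\cE)$ has weights $\ge n$. So $\Gamma(Y_\sigma,\cF \otimes \cE)$ has weights $\ge n-c$ for some $c$ depending only on $\cF$.

This space is the colimit of the complexes $\rR\Gamma(Y,\cF \otimes \cE \otimes \cA^k)$, $k \ge 0$. The cones of the transition maps are built from shifts of $\rR\Gamma(\cF' \otimes \cE \otimes \cA^{k+1})$, where $\cF'$ is the kernel or cokernel of $\sigma \colon \cF \otimes \cA^{-1} \to \cF$. These two sheaves live on $V(\sigma)$. By induction, after enlarging $c$, the transition maps are isomorphisms in weights $<n-c$, and the lemma follows.
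\end{proof}

\section{Syzygies of secant ideals}

\begin{theorem} \label{thm:main}
Given $r \ge 1$ and $\epsilon>0$, there is an $i_0$ such that
\[
t_i(\Sec_{d,r}(V)) \le i+(r-1+\epsilon)\sqrt{i/2}
\]
for all $i \ge i_0$, all $d \ge 3$, and all $V$.
\end{theorem}

\begin{proof}
Consider a sequence of nonzero groups $\rH^q(\Kos_m(\Sym^dV,\Sec_{d,r}(V)))$ with $d \ge 3$ and $m \to \infty$. It is enough to show that
\begin{equation} \label{eqn:goal}
q \le (r-1+o(1))\sqrt{m/2},
\end{equation}
since then $i=m-q$ is asymptotic to $m$. These groups are polynomial functors of degree $dm$, so we may assume that $\dim V \ge T+r$. The ring $\Sec_{d,r}(V)$ embeds in $\Sym(V)^{\otimes r}$, so its Schur functors have at most $r$ rows. By Bott's theorem,
\[
\Kos_m(\Sym^dV,\Sec_{d,r}(V)) = \rR\Gamma\big(\Gr_r(V),\ \Kos_m(\Sym^dV,\Sec_{d,r}(\cQ))\big).
\]
We may assume that either $d$ is constant or $d \to \infty$.

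Suppose that $d$ is constant. The cohomology sheaves of $\Kos_k(\Sym^d\cQ,\Sec_{d,r}(\cQ))$ are polynomial functors of $\cQ$, and they vanish in degrees greater than the regularity of the fixed ring $\Sec_{d,r}(\bC^r)$. By \eqref{eqn:filt}, some $\lw^a\cK_{\Sym^d} \otimes \cQ^{\otimes n}$ with $a \le m$ has cohomology in a degree $\ge q-O(1)$. Proposition~\ref{prop:grass} gives \eqref{eqn:goal}. From now on, suppose that $d \to \infty$.

{\it Step 1: Hilbert schemes.} Apply Proposition~\ref{prop:hilb} with $B = \Sym(\bC^r)$, $\bG = \GL_r$, and $W = \Sym^dV$, viewed as a representation of the stabilizer of a point of $\Gr_r(V)$. Complexes of representations of this stabilizer are the same as complexes of homogeneous bundles, so we can then apply Lemma~\ref{lem:rows}. We may assume that the resulting triple $(s,k,\cF)$ and integer $t$ are constant. Set $r'=r-t$, so that $X = \bP(\bC^t \oplus \bC^{r'})$.

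For a $\GL_{r'}$-scheme $Y$, let $\underline Y$ be the associated fiber bundle over $\Gr_{r'}(V')$. We use the same letter for an equivariant sheaf on $Y$ and the induced sheaf on $\underline Y$. We have found $a \le m$ and $j \ge q-o(\sqrt m)$ such that
\begin{equation} \label{eqn:class}
\rH^j\big(\underline{H_s \times X^k},\ \cF \otimes (L^d)^{\boxtimes k} \otimes \cQ'^{\otimes n} \otimes \lw^aM\big)
\end{equation}
has a constituent of width $\le dm/T$, where $M = \ker(\Sym^dV \to \cE_d)$. If $r'=0$ then $j$ is bounded and we are done, so assume $r' \ge 1$.

{\it Step 2: Ordering the points.} Let $\widetilde X \subseteq X \times \bP(\bC^{r'})$ consist of the pairs $(x,\cL)$ such that the linear forms in $\ker(\bC^{r'} \to \cL)$ vanish at $x$. It is smooth and maps birationally onto $X$. Using the Hilbert--Chow morphism, set
\[
Y = \big((H_s \times_{\Sym^sX} \widetilde X^s) \times X^k\big)_{\mathrm{red}}.
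\]
Taking $\Sigma_s$-invariants shows that $\cF$ is a summand of the pushforward of its pullback to $(H_s \times_{\Sym^sX} X^s) \times X^k$. Regard this pullback as a sheaf on $H_s \times X^s \times X^k$. It is the derived pushforward of its derived pullback along $\widetilde X^s \to X^s$, and the finitely many cohomology sheaves of the latter have finite filtrations by sheaves on $Y$. So, without decreasing $j$, we may replace $H_s \times X^k$ by $Y$ in \eqref{eqn:class}, and $\cF$ by a fixed sheaf on $Y$.

On $\underline Y$ we have line bundle quotients $\cQ' \to \cL_l$ for $l=1,\dots,s$. A product of $s$ forms, one from the ideal generated by each $\ker(V' \to \cL_l)$, vanishes on $\cZ$. Indeed, this holds on each fiber because the corresponding points of $X$ make up the cycle of that fiber, and $Y$ is reduced.

Call an equivariant bundle on $Y$ \df{effective} if it is a subquotient, as a bundle, of a polynomial representation of $\GL_{r'}$. Examples are $\cQ'$, $\cL_l$, and $(L^d)^{\boxtimes k}$. Apply Lemma~\ref{lem:weights} to the scaling of one coordinate of $\bC^{r'}$, and to the center of $\GL_{r'}$. We get a constant $c$ with the following property:
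\begin{itemize}
\item[$(*)$] If $\cE$ is effective and $n_l \ge 0$, then the higher direct images of $\cF \otimes \cE \otimes \bigotimes_l \cL_l^{n_l}$ on $\Gr_{r'}(V')$ are sums of bundles $\bS_\lambda\cQ'$ with $\lambda_{r'} \ge -c$ and $|\lambda| \ge \sum_l n_l - c$.
\end{itemize}

{\it Step 3: A smaller linear system.} Set
\[
F(V') = \bC^t \otimes (\bC^t \oplus V')^{\otimes r}, \qquad G(V') = V'^{\otimes(d-r)} \otimes (\bC^t \oplus V')^{\otimes r}.
\]
Map $F(V') \oplus G(V')$ to $\Sym^dV$ by multiplication, after sending the basis vectors of the first factor $\bC^t$ to their $(d-r)$th powers. The composite map to $\cE_d$ is surjective. This is because forms of degree $r$ surject onto $\cE_r$, while these powers together with $\Sym^{d-r}V'$ have no base point. Let $M^\sharp$ be the kernel of the composite map.

The image of $M^\sharp$ in $M$ is a summand of $M^\sharp$, and the cokernel is a trivial bundle whose fiber is a polynomial representation of $\GL(V')$. So we may replace $M$ by $M^\sharp$ in \eqref{eqn:class}, possibly decreasing $a$. Note that $F$ does not depend on $d$.

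{\it Step 4: A filtration.} Let $f = \lfloor d/r \rfloor - 1$ and $M_l = \ker(V'^{\otimes f} \to \cL_l^f)$. Define
\[
P = M_1 \otimes \cdots \otimes M_s \otimes V'^{\otimes(d-r-sf)} \otimes (\bC^t \oplus V')^{\otimes r} \subseteq G(V'), \qquad J = G(V')/P.
\]
By Step 2, $P \subseteq M^\sharp$. Let $J^\circ$ be the analogue of $J$ with $\cQ'$ in place of $V'$, and let $\cK_J = \ker(J \to J^\circ)$. Then $M^\sharp$ has a filtration with quotients $P$, $\cK_F$, $\cK_J$, and the effective bundle $\ker(F(\cQ') \oplus J^\circ \to \cE_d)$. So for some effective $\cE$ and some $a_1,a_2,a_3 \le m$, the group
\begin{equation} \label{eqn:pieces}
\rH^j\big(\underline Y,\ \cF \otimes \cE \otimes P^{\otimes a_1} \otimes \lw^{a_2}\cK_F \otimes \cK_J^{\otimes a_3}\big)
\end{equation}
has a constituent of width $\le dm/T$.

The bundle $J$ is filtered by sums of bundles $M_1 \otimes \cdots \otimes M_{l-1} \otimes \cL_l^f \otimes V'^{\otimes n}$ with $l \le s$, and $J^\circ$ has the corresponding filtration. Each of $M_{l'}$ and $V'^{\otimes n}$ is an extension of an effective bundle by some $\cK_n$, and $\cK_n$ is filtered by the bundles $\cQ'^{\otimes i} \otimes \cR' \otimes V'^{\otimes(n-i-1)}$. Hence $\cK_J$ is filtered by bundles
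\begin{equation} \label{eqn:J}
\cL_l^f \otimes \cR'^{\otimes b'} \otimes V'^{\otimes n} \otimes (\text{effective}), \qquad b' \le r.
\end{equation}

{\it Step 5: The exponent $a_3$ is small.} Filter $P$, $\cK_F$, and $V'$ by products of Schur functors of $\cR'$ with effective bundles. By \eqref{eqn:J} and $(*)$, the constituent of \eqref{eqn:pieces} comes from a bundle $\bS_\lambda\cQ' \otimes \bS_\mu\cR'$ with $|\lambda| \ge fa_3-c$. By Bott's theorem, $\lambda_1 \le dm/T$. So $fa_3 \le rdm/T+c$. Since $d/f$ is bounded, $a_3 = o(m)$.

{\it Step 6: Conclusion.} From here on we only use that \eqref{eqn:pieces} is nonzero. Filter $\cK_J$ as in \eqref{eqn:J}. Apply Lemma~\ref{lem:point} to each $M_l^{\otimes a_1}$, pulling back along the map $\underline Y \to \bP(V')$ defined by $\cL_l$. Since $f \to \infty$, this lowers $j$ by $o(\sqrt m)$. It replaces $M_l^{\otimes a_1}$ by an exterior power of $\ker(V' \to \cL_l)$ times a nonnegative power of $\cL_l$. That kernel is an extension of an effective bundle by $\cR'$.

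Now push forward to $\Gr_{r'}(V')$, which lowers $j$ by at most $\dim Y$. By $(*)$ and the isomorphism $\det \cQ'^* \cong \det\cR'$, each resulting $\bS_\lambda\cQ'$ is a summand of some $\cQ'^{\otimes n} \otimes (\det\cR')^{\otimes c}$. Let $F'$ be the part of $F$ of degree $\ge 2$. We obtain
\[
\rH^{j'}\big(\Gr_{r'}(V'),\ \lw^{a'}\cK_{F'} \otimes \cR'^{\otimes b} \otimes \lw^h(\cR' \otimes \bC^w) \otimes \cQ'^{\otimes n}\big) \ne 0
\]
with $j' \ge q-o(\sqrt m)$, $a' \le m$, and $b \le ra_3 = o(m)$. Here $w$ is the constant $s+c$ plus the multiplicity of the linear part of $F$. If $t \ge 1$, then $r' \le r-1$ and the first claim of Proposition~\ref{prop:grass} gives \eqref{eqn:goal}. If $t=0$, then $F'=0$ and the second claim does.
\end{proof}

\begin{corollary} \label{cor:exact}
For each $r \ge 1$ there is an $i_0(r)$ such that
\[
C(i,r) = i+r\left\lfloor \frac{1+\sqrt{8i+1}}{4}\right\rfloor \qquad \text{for all } i \ge i_0(r).
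\]
For these $i$, the value is attained only when $d=2$.
\end{corollary}

\begin{proof}
The ring $\Sec_{1,r}(V)$ is a polynomial ring, and $\Sec_{2,r}(V)$ is the coordinate ring of the symmetric matrices of rank $\le r$. By \cite{JPW} (see also \cite[\S 6.3]{weyman}), for $i \ge 1$ the functor $\Tor_i(\Sec_{2,r}(V),\bC)$ is a sum of nonzero Schur functors indexed by the sequences $b_1 > \dots > b_{2u} \ge 0$ with sum $i$. Such a summand lies in degree $i+ru$. A sequence exists exactly when $u \ge 1$ and $2u^2-u \le i$, so the displayed number is $\sup_V t_i(\Sec_{2,r}(V))$. It is at least $i+r\sqrt{i/2}-r$. For large $i$, this exceeds the bound of Theorem~\ref{thm:main} with $\epsilon=1/2$.
\end{proof}

\section{Complements}

The bound for projective space carries over to smooth varieties, whatever their dimension and degree.

\begin{corollary} \label{cor:smooth}
Suppose that $X = \Proj B$ is smooth of pure dimension $n \ge 1$. For each $r$ there is a $d_0$ such that $t_i(\Sec_{d,r}(B)) \le C(i,r)$ for all $i$ and all $d \ge d_0$.
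\end{corollary}

\begin{proof}
By Proposition~\ref{prop:hilb}, $t_i \le i+\rho$ for all $i$ and $d \gg 0$. Since $C(i,r)-i \to \infty$, there are only finitely many pairs $(i,m)$ with $C(i,r) < m \le i+\rho$. Fix one of them.

Let $\cS$ be as in the proof of Proposition~\ref{prop:hilb}. Its transition maps define a $\Sigma_m$-equivariant Koszul complex on $X^m$ whose term in degree $q$ is
\[
\bigoplus_{J \subseteq [m],\ |J|=q} \cS_J \boxtimes \cO_{X^{[m] \setminus J}} \otimes \det(\bC^{[m] \setminus J}).
\]
Push its cohomology sheaf in degree $m-i$ forward to $\Sym^mX$ and take coinvariants; call the result $\cT$. The bundle $L^{\boxtimes m}$ descends to an ample bundle $\overline L$ on $\Sym^mX$. By Serre vanishing,
\[
\Tor_i(\Sec_{d,r}(B),\bC)_m = \rH^0(\Sym^mX,\cT \otimes \overline L^d) \qquad (d \gg 0).
\]
So these groups vanish for $d \gg 0$ if and only if $\cT=0$. For $X=\bP^n$ they do vanish, because $m > C(i,r)$. The completion of $\cT$ at a cycle depends only on the multiplicities of its points and the complete local rings of $X$ at them. Hence $\cT=0$ for every smooth $X$ of dimension $n$.
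\end{proof}

\begin{remark} \label{rmk:limits}
The threshold in Corollary~\ref{cor:exact} cannot be dropped. The formula would give $C(1,7)=8$, but the $7$th secant variety of the cubic Veronese embedding of $\bP^4$ is a hypersurface of degree $15$ \cite{ottaviani}. Our $i_0(r)$ is not effective, because Lemma~\ref{lem:noeth} is not. We do not claim that the coefficient $r-1$ in Theorem~\ref{thm:main} is optimal, and we have not treated the multi-graded and flag variety versions in \cite[\S 4]{secsyz}. For singular $X$, our results give only the bound $i+\rho$ of Proposition~\ref{prop:hilb}, with $\rho$ depending on $X$ and $r$.
\end{remark}

\end{document}
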